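\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\infty}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\rd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}

\title[Bubbles and binding: short proofs]{Bubbles and binding for the finite-rank Lieb-Thirring inequality: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank, Gontier and Lewin have shown that maximizing sequences for the finite-rank Lieb-Thirring inequality split into finitely many optimizers, and that for $\gamma>\max(0,2-d/2)$ they are compact up to translations, because the best constant increases strictly when the rank is doubled. We give short and self-contained proofs of both results, for the same exponents. The first rests on a dimension count and needs neither localization of the operator nor a profile decomposition. The second needs neither the Euler-Lagrange equation nor the regularity or precise decay of optimizers. The dimension count also applies in the critical case $\gamma=0$, $d\geq3$.
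\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inequalities of Lieb and Thirring~\cite{LT76} bound the negative eigenvalues of $-\Delta-V$ by an integral of the potential $V$. One way to investigate their best constants is to retain only $N$ eigenvalues and to look for the optimal potentials. This was carried out by Frank, Gontier and Lewin in~\cite{FGL21,FGL}. Our purpose is to give simpler proofs of the main results of~\cite{FGL}.

Let us first fix the setting. Let $d\geq1$ and
\begin{equation}
\gamma>\max\left(0,1-\frac d2\right),\qquad q:=\gamma+\frac d2,\qquad p:=\frac{q}{q-1}.
\label{eq:gamma}
\end{equation}
Then $2p>2$ is a subcritical Sobolev exponent. For $0\leq V\in L^q(\R^d)$ and $w\in H^1(\R^d)$, the H\"older and Gagliardo-Nirenberg inequalities give
\begin{equation}
\int_{\R^d}Vw^2\leq\norm{V}_q\norm{w}_{2p}^2\leq\frac12\norm{\nabla w}_2^2+C\norm{w}_2^2,
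\label{eq:form}
\end{equation}
where $C$ is uniform for $V$ in bounded sets of $L^q$. All our functions are real-valued. The operator $-\Delta-V$ is defined by its quadratic form and has essential spectrum $[0,\ii)$, see~\cite{FLW}. We write $-E_1(V)\leq-E_2(V)\leq\cdots\leq0$ for its min-max levels, that is, its negative eigenvalues with multiplicity, followed by zeros if there are only finitely many. The \emph{finite-rank Lieb-Thirring inequality} is
\begin{equation}
\boxed{S_N(V):=\sum_{j=1}^NE_j(V)^\gamma\leq L^{(N)}_{\gamma,d}\int_{\R^d}V^q,}
\label{eq:LT}
\end{equation}
with $L^{(N)}_{\gamma,d}$ the smallest possible constant. By~\eqref{eq:form} and scaling, this constant is finite and positive. It is non-decreasing in $N$, and its limit is the usual Lieb-Thirring constant $L_{\gamma,d}$. We reprove the following results of~\cite{FGL}.

\begin{itemize}[leftmargin=*]
\item \textsl{(Existence)} Every maximizing sequence is asymptotically a sum of \textbf{finitely many optimizers} moving away from each other (Theorem~\ref{thm:bubble}). This is the main theorem. We add centers of observation one at a time, until the weak limits of the eigenfunctions seen from these centers are linearly independent. A dimension count shows that $N$ centers suffice, and a single chain of inequalities then yields the whole statement.

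\item \textsl{(Compactness and binding)} For $\gamma>\max(0,2-d/2)$ one has $L^{(2N)}_{\gamma,d}>L^{(N)}_{\gamma,d}$, and there is \textbf{only one bubble} (Theorem~\ref{thm:binding}). We test~\eqref{eq:LT} with the maximum of an optimizer and its reflection. If the two constants were equal, the eigenfunctions would decay faster than any exponential, which is impossible for the first one.

\item \textsl{(The critical case)} The proof of Theorem~\ref{thm:bubble} extends to $\gamma=0$, $d\geq3$, with translations supplemented by dilations (Theorem~\ref{thm:critical}).
\end{itemize}

The existence of optimizers was obtained in~\cite{FGL21} for $\gamma\geq1$, by duality. The proof of Theorem~\ref{thm:bubble} in~\cite[Sec.~4]{FGL} applies concentration-compactness to the potentials. It requires a non-vanishing estimate, a splitting of the spectrum by IMS localization, and the convergence of eigenvalues along tight sequences. Chen and Yang~\cite{CY} follow the same route for the fractional Laplacian.

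The argument closest to ours is the one for $\gamma=0$ in~\cite[Sec.~9]{FGL}, which its authors point out can be adapted to $\gamma>0$; see also Li and Zeng~\cite{LZ}. We take from it the ideas of locating the bubbles through the eigenfunctions and of concluding by a chain of inequalities. That argument applies G\'erard's profile decomposition~\cite{Gerard}, proves that there are finitely many profiles, controls the remainder, counts eigenvalues from above and from below, and invokes a spectral gap theorem for optimizers. Lemma~\ref{lem:centers} below makes all of these steps unnecessary. Its case $M=1$ is the classical lemma of Lieb~\cite{Lieb} and Lions~\cite{Lions}. Limits of translated operators are also a familiar tool in the study of essential spectra~\cite{LS}.

The idea that two distant copies of an optimizer bind when $p<2$ comes from~\cite{GLN,FGL21}. Its implementation in~\cite[Secs.~5--6]{FGL} uses the Euler-Lagrange equation, hence a spectral gap, together with regularity and with sharp upper and lower bounds on the eigenfunctions taken from~\cite{GLN}. We use instead a one-sided variation, the usual even/odd splitting of a double well, and a weighted estimate in the style of Agmon~\cite{Agmon}, whose proof we include. The other results of~\cite{FGL}, on the equation satisfied by optimizers, on KdV solitons and on the Yamabe problem, are neither used nor reproved here.

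The next section contains the statements, and the remaining three contain the proofs.

\section{Main results}

\subsection{Bubble decomposition}
A \textbf{maximizer}, or optimizer, for $L^{(N)}_{\gamma,d}$ is a potential $0\leq V\in L^q(\R^d)$, $V\neq0$, giving equality in~\eqref{eq:LT}. A \textbf{normalized maximizing sequence} consists of potentials $V_n\geq0$ with $\int V_n^q=1$ and $S_N(V_n)\to L^{(N)}_{\gamma,d}$. Such sequences exist, because both sides of~\eqref{eq:LT} are multiplied by $t^{2\gamma}$ when $V$ is replaced by $t^2V(t\,\cdot)$.

\begin{theorem}[Bubble decomposition {\cite[Thm.~1]{FGL}}]\label{thm:bubble}
Assume~\eqref{eq:gamma}, let $N\geq1$, and let $(V_n)$ be a normalized maximizing sequence for $L^{(N)}_{\gamma,d}$. One can find a subsequence, an integer $K\geq1$ and, for $k=1,\dots,K$,
\begin{itemize}[leftmargin=*]
\item integers $N_k\geq1$ with $N_1+\cdots+N_K=N$ and $L^{(N_k)}_{\gamma,d}=L^{(N)}_{\gamma,d}$;
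\item potentials $V^{(k)}$ which are maximizers for both $L^{(N_k)}_{\gamma,d}$ and $L^{(N)}_{\gamma,d}$, with $E_{N_k+1}(V^{(k)})=0$ whenever $N_k<N$;
\item points $x_n^{(k)}\in\R^d$ with $|x_n^{(k)}-x_n^{(l)}|\to\ii$ for $k\neq l$;
\end{itemize}
for which
\begin{equation}
\boxed{\lim_{n\to\ii}\bigg\|V_n-\sum_{k=1}^KV^{(k)}(\cdot-x_n^{(k)})\bigg\|_{L^q(\R^d)}=0.}
\label{eq:bubble}
\end{equation}
\end{theorem}

Taking any one of the $V^{(k)}$ gives the following.

\begin{corollary}[Existence of optimizers]\label{cor:existence}
Under~\eqref{eq:gamma}, the constant $L^{(N)}_{\gamma,d}$ is attained for every $N\geq1$.
\end{corollary}

\subsection{Application to $\gamma>\max(0,2-d/2)$}
This range of exponents corresponds to $p<2$.

\begin{theorem}[Binding and compactness {\cite[Thm.~4]{FGL}}]\label{thm:binding}
Let $\gamma>\max(0,2-d/2)$ and $N\geq1$. Then
\begin{equation}
\boxed{L^{(N)}_{\gamma,d}<L^{(2N)}_{\gamma,d}\leq L_{\gamma,d}.}
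\label{eq:binding}
\end{equation}
Moreover, every normalized maximizing sequence for $L^{(N)}_{\gamma,d}$ has a subsequence which, after translations, converges in $L^q(\R^d)$ to a maximizer.
\end{theorem}

\subsection{The critical case}
Let now $\gamma=0$ and $d\geq3$, so that $q=d/2$ and $2p=2d/(d-2)$. For $0\leq V\in L^{d/2}(\R^d)$, the form $\int Vw^2$ defines a compact operator $T_V$ on $\dot H^1(\R^d)$, which is unitarily equivalent to the Birman-Schwinger operator $(-\Delta)^{-1/2}V(-\Delta)^{-1/2}$. Let $\mu_1(V)\geq\mu_2(V)\geq\cdots$ be its max-min levels, and set
$$I_N:=\inf\left\{\int_{\R^d}V^{\frac d2}\ :\ V\geq0,\ \mu_N(V)\geq1\right\}\in(0,\ii).$$
In the notation of~\cite{FGL}, $I_N=N/\ell^{(N)}_{0,d}$.

\begin{theorem}[Bubble decomposition, critical case {\cite[Thm.~7]{FGL}}]\label{thm:critical}
Let $d\geq3$, $N\geq1$, and let $V_n\geq0$ satisfy $\mu_N(V_n)=1$ and $\int V_n^{d/2}\to I_N$. One can find a subsequence, an integer $K\geq1$ and, for $k=1,\dots,K$,
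\begin{itemize}[leftmargin=*]
\item integers $N_k\geq1$ with $\sum_kN_k=N$ and $\sum_kI_{N_k}=I_N$;
\item potentials $V^{(k)}\geq0$ with $\mu_{N_k}(V^{(k)})=1$ and $\int(V^{(k)})^{d/2}=I_{N_k}$;
\item scales $t_n^{(k)}>0$ and points $x_n^{(k)}\in\R^d$ with
\begin{equation}
t_n^{(k)}t_n^{(l)}|x_n^{(k)}-x_n^{(l)}|^2+\frac{t_n^{(k)}}{t_n^{(l)}}+\frac{t_n^{(l)}}{t_n^{(k)}}\to\ii\qquad\text{for $k\neq l$;}
\label{eq:orthogonal}
\end{equation}
\end{itemize}
for which
\begin{equation}
\boxed{\lim_{n\to\ii}\bigg\|V_n-\sum_{k=1}^K(t_n^{(k)})^2V^{(k)}\big(t_n^{(k)}(\cdot-x_n^{(k)})\big)\bigg\|_{L^{d/2}(\R^d)}=0.}
\label{eq:bubble_critical}
\end{equation}
\end{theorem}

In the proofs we write $L^{(N)}$ for $L^{(N)}_{\gamma,d}$, we set $S_0=L^{(0)}=I_0=0$, and we do not relabel subsequences. We denote by $Q_z=z+(0,1)^d$, $z\in\Z^d$, the unit cubes.

\section{Proof of Theorem~\ref{thm:bubble} (bubble decomposition)}\label{sec:bubble}

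\subsubsection*{Step 1. Choosing the centers}
The only compactness argument is the following.

\begin{lemma}[Linearly independent weak limits]\label{lem:centers}
Let $u_{1,n},\dots,u_{M,n}$ be bounded sequences in $H^1(\R^d)$ such that
$$\liminf_{n\to\ii}\bigg\|\sum_{j=1}^M\xi_ju_{j,n}\bigg\|_{2p}>0\qquad\text{for all $\xi\in\R^M\setminus\{0\}$.}$$
Along a subsequence, there are $K\leq M$ sequences $x_n^{(k)}\in\Z^d$, with $|x_n^{(k)}-x_n^{(l)}|\to\ii$ for $k\neq l$, such that $u_{j,n}(\cdot+x_n^{(k)})\wto u_j^{(k)}$ in $H^1(\R^d)$ and
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item for each $k$, at least one of $u_1^{(k)},\dots,u_M^{(k)}$ is non-zero;
\item the $M$ vectors $U_j:=(u_j^{(1)},\dots,u_j^{(K)})$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $k\geq0$ sequences have been chosen, and consider the space
$$Z_k:=\bigg\{\xi\in\R^M\ :\ \sum_{j=1}^M\xi_ju_j^{(l)}=0\ \text{ for all }1\leq l\leq k\bigg\},\qquad Z_0=\R^M.$$
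If $Z_k=\{0\}$, then (ii) holds and we stop. Otherwise, pick $0\neq\xi\in Z_k$ and let $w_n=\sum_j\xi_ju_{j,n}$. The Sobolev inequality on each cube gives
$$\norm{w_n}_{2p}^{2p}=\sum_{z\in\Z^d}\norm{w_n}_{L^{2p}(Q_z)}^{2p}\leq C\norm{w_n}_{H^1}^2\sup_{z\in\Z^d}\norm{w_n}_{L^{2p}(Q_z)}^{2p-2}.$$
Hence there are points $x_n^{(k+1)}\in\Z^d$ such that the norm of $w_n(\cdot+x_n^{(k+1)})$ in $L^{2p}(Q_0)$ stays away from $0$. Extract weak limits $u_{j,n}(\cdot+x_n^{(k+1)})\wto u_j^{(k+1)}$. By Rellich's theorem, $\sum_j\xi_ju_j^{(k+1)}\neq0$. This gives (i) for the new center, and $\xi\notin Z_{k+1}$.

For $l\leq k$ we have $w_n(\cdot+x_n^{(l)})\wto0$, since $\xi\in Z_k$. Thus $x_n^{(k+1)}-x_n^{(l)}\in\Z^d$ has no constant subsequence, that is, it tends to infinity. Finally, $\dim Z_{k+1}<\dim Z_k$, so the procedure stops after at most $M$ steps.
\end{proof}

\subsubsection*{Step 2. The limiting eigenvalues}
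By~\eqref{eq:form} we may assume that $E_j(V_n)\to E_j^\ii$ for $j\leq N$. Since $\sum_{j\leq N}(E_j^\ii)^\gamma=L^{(N)}>0$, there is a largest $M\in\{1,\dots,N\}$ with $E_M^\ii>0$. For large $n$, let $u_{1,n},\dots,u_{M,n}$ be orthonormal eigenfunctions,
\begin{equation}
(-\Delta-V_n)u_{j,n}=-E_j(V_n)\,u_{j,n}.
\label{eq:eigen}
\end{equation}
If $w=\sum_j\xi_ju_{j,n}$ with $|\xi|=1$, then~\eqref{eq:eigen} and~\eqref{eq:form} give
$$\norm{\nabla w}_2^2+E_M(V_n)\leq\int_{\R^d}V_nw^2\leq\norm{w}_{2p}^2\leq\frac12\norm{\nabla w}_2^2+C.$$
So $w$ is bounded in $H^1$ and bounded below in $L^{2p}$, and Lemma~\ref{lem:centers} applies. We may also assume that $V_n(\cdot+x_n^{(k)})\wto V^{(k)}\geq0$ in $L^q$. Since $u_{j,n}(\cdot+x_n^{(k)})$ converges strongly in $L^p_{\rm loc}$ and $1/p+1/q=1$, we can pass to the limit in~\eqref{eq:eigen}, tested against $C_c^\ii$ functions. We find
$$(-\Delta-V^{(k)})u_j^{(k)}=-E_j^\ii\,u_j^{(k)}\qquad\text{for all $j\leq M$ and $k\leq K$.}$$

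By (i), each $-\Delta-V^{(k)}$ has a negative eigenvalue, so $V^{(k)}\neq0$. By (ii), the $U_j$ are $M$ linearly independent eigenvectors of $\bigoplus_k(-\Delta-V^{(k)})$, with eigenvalues $-E_j^\ii$. The $j$th min-max level of this direct sum is therefore at most $-E_j^\ii$. Its $N$ lowest levels are made up of the $N_k$ lowest levels of the $k$th summand, for some integers $N_k\geq0$ with $\sum_kN_k=N$. Consequently,
\begin{equation}
L^{(N)}=\sum_{j=1}^M(E_j^\ii)^\gamma\leq\sum_{k=1}^KS_{N_k}(V^{(k)}).
\label{eq:spectral}
\end{equation}

\subsubsection*{Step 3. Conclusion}
Let $\Omega_n^{(k)}$ be the set of points which are closer to $x_n^{(k)}$ than to the other centers (all of $\R^d$ if $K=1$), and let $W_n^{(k)}:=(V_n\1_{\Omega_n^{(k)}})(\cdot+x_n^{(k)})$. For large $n$ these sets partition $\R^d$ up to a null set, so that
\begin{equation}
V_n=\sum_{k=1}^KW_n^{(k)}(\cdot-x_n^{(k)}),\qquad\sum_{k=1}^K\int_{\R^d}(W_n^{(k)})^q=1.
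\label{eq:cells}
\end{equation}
Any fixed ball is eventually contained in $\Omega_n^{(k)}-x_n^{(k)}$. Hence $W_n^{(k)}\wto V^{(k)}$ in $L^q$, and $\sum_k\int(V^{(k)})^q\leq1$. Together with~\eqref{eq:spectral}, this gives
$$\boxed{L^{(N)}\leq\sum_{k=1}^KS_{N_k}(V^{(k)})\leq\sum_{k=1}^KL^{(N_k)}\int_{\R^d}(V^{(k)})^q\leq L^{(N)}\sum_{k=1}^K\int_{\R^d}(V^{(k)})^q\leq L^{(N)}.}$$
All four inequalities are thus equalities. As $V^{(k)}\neq0$, the third says that $L^{(N_k)}=L^{(N)}$, which forces $N_k\geq1$. The second says that $V^{(k)}$ is a maximizer for $L^{(N_k)}$. It follows that
$$S_N(V^{(k)})\leq L^{(N)}\int_{\R^d}(V^{(k)})^q=S_{N_k}(V^{(k)}),$$
so $V^{(k)}$ is a maximizer for $L^{(N)}$ as well, and $E_{N_k+1}(V^{(k)})=0$ if $N_k<N$. The fourth equality says that $(W_n^{(k)})_k$ has the same norm as its weak limit in $L^q(\R^d\times\{1,\dots,K\})$. This space is uniformly convex, so the convergence is strong~\cite[Prop.~3.32]{Brezis}. In view of~\eqref{eq:cells}, this proves~\eqref{eq:bubble}.\qed

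\section{Proof of Theorem~\ref{thm:binding} (binding for $\gamma>\max(0,2-d/2)$)}

The compactness is a consequence of~\eqref{eq:binding}, as in~\cite{FGL}. Indeed, if $K\geq2$ in Theorem~\ref{thm:bubble}, then $2N_k\leq N$ for some $k$, and $L^{(N)}=L^{(N_k)}<L^{(2N_k)}\leq L^{(N)}$, which is absurd.

To prove~\eqref{eq:binding} we \textbf{assume} that $L^{(2N)}=L^{(N)}=:L$ and seek a contradiction. Let $V$ be a maximizer for $L^{(N)}$, let $E_j=E_j(V)$, and let $M\leq N$ be the largest index with $E_M>0$, so that $S_M(V)=L\int V^q$. Fix orthonormal eigenfunctions $u_1,\dots,u_M$ for the eigenvalues $-E_1,\dots,-E_M$, and set
$$f:=\big(u_1^2+\cdots+u_M^2\big)^{1/2}.$$
The constants $c,C>0$ below may depend on $V$.

\subsubsection*{Step 1. The potential dominates the eigenfunctions}
Let $\chi\geq0$ with $\norm{\chi}_q\leq1$, and let $0<t\leq1$. For $j\leq M$ we have $E_M\leq E_j\leq E_j(V+t\chi)\leq C$, and the derivative of $s\mapsto s^\gamma$ has a positive lower bound on $[E_M,C]$. Thus
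\begin{align*}
L\int_{\R^d}\big((V+t\chi)^q-V^q\big)&\geq S_M(V+t\chi)-S_M(V)\\
&\geq c\sum_{j=1}^M\big(E_j(V+t\chi)-E_j\big)\geq ct\int_{\R^d}\chi f^2.
\end{align*}
The last inequality is the variational principle for the sum of the $M$ lowest eigenvalues, with trial functions $u_1,\dots,u_M$. Dividing by $t$, letting $t\to0$ and varying $\chi$, we obtain $qLV^{q-1}\geq cf^2$ almost everywhere. Since $(q-1)p=q$, this gives
\begin{equation}
V^q\geq cf^{2p}.
\label{eq:domination}
\end{equation}

\subsubsection*{Step 2. Two reflected copies}
For $y\in\R^d$ we write $\tilde w(x):=w(y-x)$ and introduce
$$W:=\max(V,\tilde V),\qquad\eps(y):=\int_{\R^d}(1+V)f\tilde f.$$
We claim that, with $C$ independent of $y$,
\begin{equation}
S_{2M}(W)\geq2S_M(V)-C\eps(y)^2.
\label{eq:double_well}
\end{equation}
After enlarging $C$, it suffices to prove this when $\eps(y)$ is small. Consider the $M\times M$ matrices $D={\rm diag}(E_1,\dots,E_M)$ and
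$$G_{ij}=\int_{\R^d}u_i\tilde u_j,\qquad F_{ij}=\int_{\R^d}\big(Wu_i\tilde u_j-\nabla u_i\cdot\nabla\tilde u_j\big)=E_jG_{ij}+\int_{\R^d}(W-\tilde V)u_i\tilde u_j,$$
where we used the equation for $\tilde u_j$. They are symmetric because $\tilde W=W$, and $G,F=O(\eps(y))$ because $0\leq W-\tilde V\leq V$. For $w=\sum_j\xi_ju_j$, the inequality $W\geq V$ gives
\begin{align*}
\frac12\int_{\R^d}(w\pm\tilde w)^2&=\xi\cdot(1\pm G)\xi,\\
\frac12\int_{\R^d}\Big(W(w\pm\tilde w)^2-|\nabla(w\pm\tilde w)|^2\Big)&\geq\xi\cdot(D\pm F)\xi.
\end{align*}
For small $\eps(y)$ the matrices on the right are positive definite. The operator $-\Delta-W$ commutes with the reflection, so we can apply the min-max principle to even and odd functions separately. We obtain
$$S_{2M}(W)\geq\Phi(G,F)+\Phi(-G,-F),$$
where
$$\Phi(G,F):=\Tr\Big[\big((1+G)^{-1/2}(D+F)(1+G)^{-1/2}\big)^\gamma\Big].$$
Since $D>0$, the function $\Phi$ is smooth on pairs of symmetric matrices near $(0,0)$, and $\Phi(0,0)=S_M(V)$. The linear terms in the two Taylor expansions cancel, which proves~\eqref{eq:double_well}.

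On the other hand, our assumption $L^{(2N)}=L$ implies
$$S_{2M}(W)\leq L\int_{\R^d}W^q=2S_M(V)-L\int_{\R^d}\min(V,\tilde V)^q.$$
Comparing with~\eqref{eq:double_well} and inserting~\eqref{eq:domination}, we arrive at
\begin{equation}
\boxed{\int_{\R^d}\min\big(f(x),f(y-x)\big)^{2p}\,\rd x\leq C\eps(y)^2\qquad\text{for all $y\in\R^d$.}}
\label{eq:key}
\end{equation}

\subsubsection*{Step 3. The decay rate improves itself}
We need the following standard estimate, which holds for any $0\leq V\in L^q(\R^d)$.

\begin{lemma}[Weighted bounds]\label{lem:agmon}
Let $u\in H^1(\R^d)$ solve $(-\Delta-V)u=-Eu$ with $E>0$, and let $a>0$. If $a^2<E$, or if $e^{a|x|}u\in L^1$, then $e^{a|x|}u\in L^2\cap L^{2p}$.
\end{lemma}

\begin{proof}
Let $\phi=a\min(|x|,n)$ and $w=e^\phi u\in H^1$. Testing the equation against $e^{2\phi}u$ gives
$$\int_{\R^d}|\nabla w|^2+(E-a^2)\int_{\R^d}w^2\leq\int_{\R^d}Vw^2.$$
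If $a^2<E$, we bound the right side by $e^{2aR}\int Vu^2+C\norm{V}_{L^q(|x|>R)}\norm{w}_{H^1}^2$ and absorb the last term by fixing $R$ large. If $e^{a|x|}u\in L^1$, we use~\eqref{eq:form}, and then the H\"older and Sobolev inequalities, to get
$$\norm{w}_{H^1}\leq C\norm{w}_2\leq C\norm{w}_1^\theta\norm{w}_{H^1}^{1-\theta},\qquad\theta=\frac{p-1}{2p-1}\in(0,1).$$
In both cases $w$ is bounded in $H^1$, hence in $L^2\cap L^{2p}$, uniformly in $n$. The result follows by monotone convergence.
\end{proof}

Call $a>0$ \emph{admissible} if $e^{a|x|}f\in L^2\cap L^{2p}$. By the lemma, every $a<\sqrt{E_M}$ is admissible. If $a$ is admissible, then $|x|+|y-x|\geq|y|$ and H\"older's inequality give
$$\eps(y)\leq e^{-a|y|}\Big(\big\|e^{a|x|}f\big\|_2^2+\norm{V}_q\big\|e^{a|x|}f\big\|_{2p}^2\Big).$$
We now integrate~\eqref{eq:key} over $y\in Q_z+Q_z$, where $|y|\geq2|z|-2\sqrt d$. For all $t>0$ and $z\in\Z^d$ we find
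$$t^{2p}\,\big|Q_z\cap\{f>t\}\big|^2\leq\iint_{Q_z\times Q_z}\min\big(f(x),f(x')\big)^{2p}\,\rd x\,\rd x'\leq Ce^{-4a|z|}.$$
With $\tau:=e^{-2a|z|/p}$, this reads $|Q_z\cap\{f>t\}|\leq C(\tau/t)^p$. Since $p>1$,
$$\int_{Q_z}f\leq\tau+C\int_\tau^\ii\Big(\frac\tau t\Big)^p\,\rd t\leq Ce^{-2a|z|/p}.$$
Thus $e^{b|x|}f\in L^1$ for all $0<b<2a/p$, and every such $b$ is admissible by Lemma~\ref{lem:agmon}. Here we use the hypothesis on $\gamma$: it gives $2/p>1$, so by iteration $e^{b|x|}f\in L^1$ for \textbf{all} $b>0$.

\subsubsection*{Step 4. Contradiction}
The function $v=|u_1|$ has the same norm and energy as $u_1$. It is therefore also a ground state, and $(-\Delta+E_1)v=Vv$. Let $h(x)=e^{\sqrt{E_1}x_1}$, which solves $(-\Delta+E_1)h=0$. By Step~3, $vh\in L^1$. Take $0\leq\zeta\in C_c^\ii(\R^d)$ with $\zeta(0)=1$, and set $\zeta_R=\zeta(\cdot/R)$ for $R\geq1$. Then
$$\int_{\R^d}Vvh\zeta_R=-\int_{\R^d}v\,\big(2\nabla h\cdot\nabla\zeta_R+h\Delta\zeta_R\big)\leq\frac CR\int_{\R^d}vh.$$
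Letting $R\to\ii$, Fatou's lemma gives $Vv=0$. This contradicts $\int Vv^2\geq E_1>0$ and completes the proof.\qed

\section{Proof of Theorem~\ref{thm:critical} (bubble decomposition for $\gamma=0$)}

We follow the three steps of Section~\ref{sec:bubble}.

\subsubsection*{Step 1. Choosing the centers and scales}
A pair $g=(t,x_0)$, with $t>0$ and $x_0\in\R^d$, acts isometrically on functions $w\in\dot H^1$ and on potentials $V\in L^{d/2}$ by
$$gw=t^{\frac{d-2}2}w\big(t(\cdot-x_0)\big),\qquad gV=t^2V\big(t(\cdot-x_0)\big).$$
For $g_n^{(k)}=(t_n^{(k)},x_n^{(k)})$, condition~\eqref{eq:orthogonal} means that $(g_n^{(k)})^{-1}g_n^{(l)}$ leaves every compact subset of this group. We use the following known fact about a single sequence~\cite{Solimini,Gerard}: \emph{if $(w_n)$ is bounded in $\dot H^1(\R^d)$ and $\liminf\norm{w_n}_{2d/(d-2)}>0$, then there are $g_n$ such that $g_n^{-1}w_n$ has a non-zero weak limit in $\dot H^1(\R^d)$ along a subsequence.}

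With this in place of the estimate on cubes, the proof of Lemma~\ref{lem:centers} works in $\dot H^1$ and gives limits $(g_n^{(k)})^{-1}u_{j,n}\wto u_j^{(k)}$ satisfying (i) and (ii). To check~\eqref{eq:orthogonal}, note that if $(g_n^{(k+1)})^{-1}g_n^{(l)}$ converged along a subsequence, then $(g_n^{(l)})^{-1}w_n\wto0$ would imply $(g_n^{(k+1)})^{-1}w_n\wto0$ along it.

\subsubsection*{Step 2. The limiting eigenvalues}
Let $u_{1,n},\dots,u_{N,n}$ be orthonormal in $\dot H^1$ and solve $V_nu_{j,n}=-\mu_j(V_n)\Delta u_{j,n}$. By the Sobolev inequality we may assume that $\mu_j(V_n)\to\mu_j^\ii\in[1,\ii)$ for $j\leq N$. Every normalized linear combination $w$ of the $u_{j,n}$ satisfies $1\leq\int V_nw^2\leq C\norm{w}_{2p}^2$, so Step~1 applies with $M=N$. Extract weak limits $(g_n^{(k)})^{-1}V_n\wto V^{(k)}$ in $L^{d/2}$. Rellich's theorem still gives strong convergence of the eigenfunctions in $L^p_{\rm loc}$, hence
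$$T_{V^{(k)}}u_j^{(k)}=\mu_j^\ii u_j^{(k)}.$$
By (i), $V^{(k)}\neq0$. By (ii), $\bigoplus_kT_{V^{(k)}}$ has at least $N$ eigenvalues in $[1,\ii)$. We can thus choose integers $N_k\geq0$ with $\sum_kN_k=N$, such that $T_{V^{(k)}}$ has at least $N_k$ eigenvalues in $[1,\ii)$. In particular, $I_{N_k}\leq\int(V^{(k)})^{d/2}$.

\subsubsection*{Step 3. Conclusion}
We first recall why $I_{m+m'}\leq I_m+I_{m'}$. Suppose that $\mu_m(V)>1$ and $\mu_{m'}(V')>1$. By density, there is an $m$-dimensional subspace of $C_c^\ii$ on which $\int Vw^2\geq\int|\nabla w|^2$, and likewise for $V'$ with dimension $m'$. Translate $V'$ so that functions from the two subspaces have disjoint supports. Then $\max(V,V')$ has $\mu_{m+m'}\geq1$, so $I_{m+m'}\leq\int V^{d/2}+\int(V')^{d/2}$. It remains to take the infimum, which is unaffected by the strict inequalities since $\mu_m$ is homogeneous.

Next, regard $h(x)=e^{-|x|^2}$ as a potential and set
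$$\Omega_n^{(k)}:=\big\{g_n^{(k)}h>g_n^{(l)}h\ \text{ for all }l\neq k\big\},\qquad W_n^{(k)}:=(g_n^{(k)})^{-1}\big(V_n\1_{\Omega_n^{(k)}}\big).$$
For large $n$ these sets partition $\R^d$ up to a null set, so that $V_n=\sum_kg_n^{(k)}W_n^{(k)}$ and $\sum_k\int(W_n^{(k)})^{d/2}=\int V_n^{d/2}$. By~\eqref{eq:orthogonal}, $(g_n^{(k)})^{-1}g_n^{(l)}h\to0$ in $L^1_{\rm loc}$ for $l\neq k$. In any fixed ball, $W_n^{(k)}$ therefore differs from $(g_n^{(k)})^{-1}V_n$ only on a set whose measure tends to $0$. Hence $W_n^{(k)}\wto V^{(k)}$ in $L^{d/2}$, and
$$I_N\leq\sum_{k=1}^KI_{N_k}\leq\sum_{k=1}^K\int_{\R^d}(V^{(k)})^{\frac d2}\leq\lim_{n\to\ii}\int_{\R^d}V_n^{\frac d2}=I_N.$$
Equality holds throughout. Thus $\sum_kI_{N_k}=I_N$ and $I_{N_k}=\int(V^{(k)})^{d/2}>0$, which forces $N_k\geq1$. Moreover $\mu_{N_k}(V^{(k)})=1$, since otherwise a smaller multiple of $V^{(k)}$ would be allowed in the definition of $I_{N_k}$. Finally, the convergence of the norms makes $W_n^{(k)}\to V^{(k)}$ strong, which is~\eqref{eq:bubble_critical}.\qed

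\end{document}
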